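\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\critset}[2]{\operatorname{crit}_{#1}(#2)}
\newcommand{\numcrit}[2]{\left\vert\operatorname{crit}_{#1}(#2)\right\vert}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}{Problem}

\title{Vertex-critical $P_5$-free graphs: a classification for chromatic number five and undecidability in general}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A graph is $k$-vertex-critical if it has chromatic number $k$ and deleting any vertex makes it $(k-1)$-colourable. Ho\`ang, Moore, Recoskie, Sawada, and Vatshelle (2015) found an infinite family of $5$-vertex-critical $P_5$-free circulants. Many papers have since asked which further forbidden induced subgraphs leave only finitely many $k$-vertex-critical graphs.

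We prove that, with finitely many exceptions, these circulants are the only $5$-vertex-critical $P_5$-free graphs. This settles the finiteness question for $k=5$ and every family of forbidden graphs, solves a problem of Beaton and Cameron, and gives a polynomial-time certifying algorithm for $4$-colouring all $P_5$-free graphs.

We then show that no effective criterion for finiteness exists in general. For each fixed $k\ge 142$, it is undecidable whether a given finite family $\F$ admits only finitely many $k$-vertex-critical $(P_5,\F)$-free graphs. It is also undecidable whether this holds for all $k$. Both statements remain true with $2P_2$ in place of $P_5$.
\end{abstract}

\section{Introduction}\label{sec:intro}

A graph $G$ is \emph{$k$-vertex-critical} if $\chi(G)=k$ and $\chi(G-v)<k$ for every vertex $v$. The $(k+1)$-vertex-critical graphs are the minimal obstructions to $k$-colourability, so they are the natural certificates for a colouring algorithm to return with a negative answer. Such a certificate is useful only if it can be checked easily. This is the case when the class of inputs contains finitely many critical graphs, or when its critical graphs have a simple description, as the odd cycles do.

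For a family $\F$ of graphs, a graph is \emph{$\F$-free} if none of its induced subgraphs is isomorphic to a member of $\F$. We abbreviate $(\{P_5\}\cup\F)$-free to $(P_5,\F)$-free. Following~\cite{BC}, we write $\critset{k}{\F}$ for the set of $k$-vertex-critical $\F$-free graphs, up to isomorphism. When one graph $H$ is forbidden, it is now known exactly when this set is finite. Chudnovsky, Goedgebeur, Schaudt, and Zhong~\cite{CGSZ} dealt with $k=4$. For $k\ge5$, Rz\k{a}\.zewski~\cite{Rz} recently proved the conjecture of B.~Cameron, Ho\`ang, and Sawada~\cite{CHS} that $\numcrit{k}{H}<\infty$ precisely when $H$ is an induced subgraph of some $P_4+\ell P_1$.

Among the classes with infinitely many critical graphs, the $P_5$-free graphs have received the most attention. They can be tested for $k$-colourability in polynomial time for each fixed $k$~\cite{HKLSS}, but that algorithm certifies only its positive answers. There are twelve $4$-vertex-critical $P_5$-free graphs~\cite{BHS,MM}. In contrast, Ho\`ang, Moore, Recoskie, Sawada, and Vatshelle~\cite{HMRSV} constructed a $5$-vertex-critical $2P_2$-free circulant $G(q,4)$ of order $4q+1$ for every $q\ge1$. B.~Cameron and Ho\`ang~\cite{CH}, whose notation we use, extended the construction to larger chromatic numbers. Research therefore turned to subclasses, and to instances of the following problem.

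\begin{problem}\label{prob:finite}
Let $\F$ be a finite family of graphs. Is $\numcrit{k}{P_5,\F}<\infty$ for a given $k$? Is it finite for all $k$?
\end{problem}

K.~Cameron, Goedgebeur, Huang, and Shi~\cite{CGHS} answered this when $\F$ consists of one graph of order four. Finiteness for all $k$ has also been proved when $\F$ consists of, for example,
\begin{itemize}
\item a complete bipartite graph~\cite{KP},
\item $\overline{P_5}$~\cite{Dh} or the bull~\cite{BH},
\item the chair or the cricket~\cite{Jo},
\item any $2P_2$-free bipartite graph, or a graph $K_{s,t}+e$~\cite{BC}.
\end{itemize}
The last results are due to Beaton and Cameron, who obtained them by showing that large critical $P_5$-free graphs contain large half-graphs.

The answer can depend on $k$: the set $\critset{k}{P_5,C_5}$ is finite for $k=5$~\cite{HMRSV} and infinite for $k\ge6$~\cite{CH}. For $k=5$, individual cases have often been decided by exhaustive generation~\cite{GS,HMRSV}. Beaton and Cameron settled four graphs of order six that contain $C_5$, two of them by computer, and asked for the general answer.

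\begin{problem}[{\cite[Problem 3]{BC}}]\label{prob:C5}
Determine the graphs $H$ with an induced $C_5$ for which $\numcrit{5}{P_5,H}<\infty$.
\end{problem}

\subsection{Our contributions}

Our first main result (Theorem~\ref{thm:five}) is that \emph{every sufficiently large $5$-vertex-critical $P_5$-free graph is one of the circulants $G(q,4)$}. No second graph is forbidden. Thus, for large $n$, there is exactly one such graph of order $n$ if $n\equiv1\pmod 4$, and there is none otherwise. This gives an explicit answer to Problem~\ref{prob:finite} for $k=5$ and every $\F$ (Corollary~\ref{cor:dichotomy}), and so solves Problem~\ref{prob:C5}. It also shows that $4$-colourability has simple negative certificates in the whole class of $P_5$-free graphs (Corollary~\ref{cor:certify}).

Our other main results are that \emph{both questions in Problem~\ref{prob:finite} are undecidable}, even for families that contain $2P_2$. The families that give finiteness for all $k$ are not recursively enumerable (Theorem~\ref{thm:allk}). For each fixed $k\ge142$, the finiteness problem is $\Sigma^0_2$-complete (Theorem~\ref{thm:fixedk}). In particular, no improvement of exhaustive generation can terminate in all of the finite cases.

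We use the propagation paths of Chudnovsky et al.~\cite{CGSZ}, extended from three colours to any number. In~\cite{CGSZ} these paths are found after a reduction to lists of size two. We find them by comparing colourings of different vertex-deleted subgraphs and applying Ramsey's theorem. The graphs in our undecidability proofs are modelled on those of~\cite{CH,HMRSV}. The closest earlier evidence that $2P_2$-free graphs can encode hard problems is Rz\k{a}\.zewski's proof that colouring them is W[1]-hard in the number of colours~\cite{Rz}; as in that proof, we impose lists by the standard device of adding a clique. A different property of finitely defined hereditary classes, joint embedding, was proved undecidable by Braunfeld~\cite{Br}. None of our proofs uses a computer.

\subsection{Outline}

Section~\ref{sec:prelims} contains notation and known results. In Section~\ref{sec:unavoidable} we find two structures, one of which occurs in every large critical $P_5$-free graph. We treat $k=5$ in Section~\ref{sec:five}. The two undecidability theorems are proved in Sections~\ref{sec:allk} and~\ref{sec:fixedk}, and Section~\ref{sec:conclusion} lists open problems.

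\section{Preliminaries}\label{sec:prelims}

Graphs are finite and simple, and $[n]=\{1,\dots,n\}$. We write $x\sim y$ if $x$ and $y$ are adjacent, and $x\nsim y$ otherwise, including when $x=y$. Two sets are \emph{complete} to each other if all pairs between them are adjacent, and \emph{anticomplete} if none are. Paths need not be induced. No two vertices of $P_5$, or of $2P_2$, have the same neighbourhood. So to show that a list of vertices induces one of these graphs it suffices to check adjacencies, and distinctness follows.

\begin{definition}\label{def:Q}
The graph $Q_n$ has vertices $x_1,\dots,x_n$, where for $i<j$,
\[
x_i\sim x_j\quad\Longleftrightarrow\quad j-i=1\ \text{ or }\ j-i\equiv2,3\pmod4 .
\]
For $q\ge1$, the graph $G(q,4)$ is $Q_{4q+1}$ together with the edge $x_1x_{4q+1}$.
\end{definition}

The graph $G(q,4)$ is a circulant, so deleting any one of its vertices leaves $Q_{4q}$.

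\begin{lemma}[\cite{HMRSV}]\label{lem:Gq}
For every $q\ge1$, the graph $G(q,4)$ is $5$-vertex-critical and $2P_2$-free.
\end{lemma}

\begin{lemma}[\cite{Wa}]\label{lem:wagon}
Every $2P_2$-free graph $G$ satisfies $\chi(G)\le\binom{\omega(G)+1}{2}$.
\end{lemma}

The next fact is well known.

\begin{lemma}\label{lem:complete}
Let $R$ and $R'$ be disjoint, anticomplete, connected sets of vertices in a connected $P_5$-free graph. Then some vertex is complete to $R$ or to $R'$.
\end{lemma}
\begin{proof}
Enlarge $R$ and $R'$ as far as the hypotheses allow. Some vertex $v\notin R\cup R'$ has a neighbour in one of the sets, and by maximality it has a neighbour in both. If $v$ is complete to neither, then each set contains an edge with exactly one end adjacent to $v$. These two edges and $v$ induce a $P_5$.
\end{proof}

\section{Unavoidable structures in large vertex-critical $P_5$-free graphs}\label{sec:unavoidable}

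Our first structure is a form of the letter graphs of Petkov\v{s}ek~\cite{Pe}.

\begin{definition}
An \emph{array} with $t\ge5$ rows is a finite family of vertices $y_a^s$, not necessarily distinct, indexed by a \emph{column} $a$ and a \emph{row} $s\in[t]$. Each column must be a stable set, and for $s<s'$ the truth of $y_a^s\sim y_b^{s'}$ must depend only on the ordered pair $(a,b)$. We write $E(a,b)$ when it is true.
\end{definition}

Columns $a$ and $b$ are \emph{joined} if both $E(a,b)$ and $E(b,a)$ hold, and \emph{separated} if neither does. We write $a\to b$ if $E(b,a)$ holds and $E(a,b)$ fails. In that case the two columns form a half-graph, apart from edges within rows. A \emph{directed cycle} of the array is a cycle of the relation $\to$. Columns $a$ and $b$ are \emph{twins} if $E(a,c)\Leftrightarrow E(b,c)$ and $E(c,a)\Leftrightarrow E(c,b)$ for all columns $c$. Twins are separated, since columns are stable.

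\begin{lemma}\label{lem:array}
Every array in a $P_5$-free graph has the following properties.
\begin{enumerate}[label=(\alph*)]
\item If $a\to b\to c$, then $a$ and $c$ are joined.
\item If $a\to b\to c\to d$, then $E(a,d)$ holds.
\item If $a$ and $b$ are joined, then $y_a^s\sim y_b^s$ for some $s$.
\item If $y_a^s\sim y_b^s$ for all $s$ and $E(a,b)$ fails, then $a\to b$ or $a$ and $b$ are twins.
\end{enumerate}
\end{lemma}
\begin{proof}
Let a word $a_1\cdots a_5$ stand for the vertices $y_{a_1}^1,\dots,y_{a_5}^5$.

(a) If $a$ and $c$ are separated, then $bacba$ induces a $P_5$, whose vertices lie in rows $2,1,5,4,3$ in this order. If $a\to c$, then $bcacb$ induces a $P_5$ in the order $1,3,2,5,4$. If $c\to a$, then $abcba$ induces a $P_5$ in the order $1,3,4,5,2$.

(b) Otherwise, by (a), the word $abcbd$ induces a $P_5$ in the order $1,3,4,5,2$.

(c) Otherwise $y_b^2,y_a^1,y_b^3,y_a^2,y_b^1$ is an induced $P_5$.

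(d) If $a\to b$ fails, then $a$ and $b$ are separated, so the edges $y_a^2y_b^2$ and $y_a^3y_b^3$ induce a $2P_2$. If $a$ and $b$ are not twins, some vertex in row $1$ or $4$ is adjacent to exactly one end of each edge. This gives an induced $P_5$.
\end{proof}

Consider a sequence of columns, possibly with repetitions, in which consecutive terms $a,b$ always satisfy $a\to b$ or are twins. Cutting it at the arrows divides it into \emph{blocks} $B_1,B_2,\dots$ of mutual twins. We have $a\to b$ for all $a\in B_h$ and $b\in B_{h+1}$. By Lemma~\ref{lem:array}(a), every column of $B_h$ is joined to every column of $B_{h+2}$. We will apply the following observation to the colours that appear on the blocks.

\begin{observation}\label{obs:two}
Let $D_1,\dots,D_n\subseteq[4]$ with $n\ge6$. If $D_h\cap D_{h+1}\ne\emptyset$ and $D_h\cap D_{h+2}=\emptyset$ whenever these sets are defined, then $|D_h|=2$ for $1<h<n$.
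\end{observation}
\begin{proof}
Each such $D_h$ meets the disjoint sets $D_{h-1}$ and $D_{h+1}$, so it has at least two elements. It is also disjoint from another of the sets $D_2,\dots,D_{n-1}$.
\end{proof}

Our second structure is essentially that of~\cite{CGSZ} when $r=3$.

\begin{definition}
An \emph{$r$-propagation path} is a path $u_1,\dots,u_\ell$ together with colours $c_0,\dots,c_\ell\in[r]$. We call $c_{i-1}$ the \emph{tail} and $c_i$ the \emph{head} of $u_i$, and require that
\begin{itemize}
\item vertices with the same head, or with the same tail, are nonadjacent, and
\item $u_i\nsim u_j$ whenever $j\ge i+2$ and the head of $u_i$ is the tail of $u_j$.
\end{itemize}
\end{definition}

If $\ell\ge2$, the first condition implies that $c_{i-1}\ne c_i$ for all $i$. Subpaths of propagation paths are propagation paths.

\begin{lemma}\label{lem:path}
Let $v,v'$ be distinct vertices of a graph $G$ that is not $r$-colourable, and let $\phi$ and $\phi'$ be $r$-colourings of $G-v$ and $G-v'$. Then there is a path $v=u_0,u_1,\dots,u_p=v'$ with $\phi'(u_a)=\phi(u_{a+1})$ for $0\le a<p$, whose inner vertices form an $r$-propagation path.
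\end{lemma}
\begin{proof}
Draw an arc from $u\ne v'$ to $u'\ne v$ if $u\sim u'$ and $\phi'(u)=\phi(u')$. If $v'$ were not reachable from $v$, then using $\phi'$ on the reachable vertices and $\phi$ on the rest would colour $G$. Take a shortest directed path from $v$ to $v'$, with heads given by $\phi'$ and tails by $\phi$.
\end{proof}

The main lemma of this section examines what happens when all of these paths are short.

\begin{lemma}\label{lem:ramsey}
Fix $r$, $\ell$, and $t\ge5$. Every sufficiently large $(r+1)$-vertex-critical $P_5$-free graph contains an $r$-propagation path with $\ell$ vertices, or an array with $t$ rows and a directed cycle. If $r=4$, then it contains the former.
\end{lemma}
\begin{proof}
Let $G$ be a large such graph with no $r$-propagation path on $\ell$ vertices, and let $N=\ell+2t+20$. Fix an $(r+1)$-colouring of $G$, an $r$-colouring of each $G-v$, and a linear order on $V(G)$. For each pair $v<v'$, fix a path as in Lemma~\ref{lem:path}. It has at most $\ell$ edges.

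Apply Ramsey's theorem to pairs, triples, and quadruples of vertices. We obtain $v_1<\dots<v_N$, with colourings $\phi_i$ of $G-v_i$, such that the paths
\[
R_{ij}\colon\quad v_i=u_0^{ij},\ u_1^{ij},\ \dots,\ u_p^{ij}=v_j\qquad(i<j)
\]
have a common length $p$ and satisfy the following.
\begin{enumerate}[label=(R\arabic*)]
\item For $0\le a<p$, the colour $c_a=\phi_j(u_a^{ij})=\phi_i(u_{a+1}^{ij})$ does not depend on $i,j$.
\item Each set $U_a=\{u_a^{ij}:i<j\}$ is monochromatic in the colouring of $G$, and hence stable.
\item Whether $u_a^{ij}\sim u_b^{i'j'}$ depends only on $a$, $b$, and the equalities and inequalities among $i,j,i',j'$.
\end{enumerate}
The vertices $y_a^s=u_a^{2s-1,2s}$, for $s\in[t]$, form an array with columns $0,\dots,p$. Whenever $j<i'$, we have $u_a^{ij}\sim u_b^{i'j'}$ if and only if $E(a,b)$. Columns $p$ and $0$ are twins, because $u_p^{3,4}=v_4=u_0^{4,5}$.

We claim that $E(a,a+1)$ fails for $0\le a<p$. Put $f_i=u_a^{i,i+1}$ and $g_i=u_{a+1}^{i,i+1}$. Then $f_i\sim g_i$. Also $f_i\nsim g_{i+1}$, since $\phi_{i+1}$ gives both vertices colour $c_a$. If $E(a,a+1)$ held, we would have $f_i\sim g_j$ for $j\ge i+2$, and $g_3,f_1,g_4,f_2,g_2$ would be an induced $P_5$. This proves the claim. By Lemma~\ref{lem:array}(d), either $a\to a+1$ or these columns are twins.

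Suppose that they are twins for every $a$. Then all columns are separated, so $R_{i,i+1}$ is anticomplete to $R_{j,j+1}$ for $j\ge i+2$. The union of the paths $R_{i,i+1}$ then induces a connected graph in which $v_1$ and $v_N$ are at distance at least $N-3$. This is impossible in a $P_5$-free graph. Hence the periodic sequence $0,1,\dots,p,0,1,\dots,p,\dots$ has infinitely many blocks $B_1,B_2,\dots$, and the array has a directed cycle.

Now let $r=4$. We derive a contradiction. First, if $a$ and $b$ are joined, then $U_a$ is complete to $U_b$. Indeed, by (R3), a nonadjacent pair $u_a^{ij},u_b^{i'j'}$ could be reproduced in five disjoint intervals of four indices each, giving a two-column array that contradicts Lemma~\ref{lem:array}(c).

Choose $1<m<N$ with $v_m\notin R_{1N}$. Let $D_h$ be the set of colours that $\phi_m$ uses on the sets $U_a$ with $a\in B_h$. By the previous paragraph, $D_h\cap D_{h+2}=\emptyset$. For $0\le a<p$ we have
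\[
\phi_m(u_a^{m-1,m})=c_a=\phi_m(u_{a+1}^{m,m+1}),
\]
so $c_a$ appears on both $U_a$ and $U_{a+1}$. Thus $D_h\cap D_{h+1}\ne\emptyset$, and Observation~\ref{obs:two} shows that $\phi_m$ uses at most two colours on each $U_a$. For $0<a<p$ these are $c_{a-1}$ and $c_a$, which are distinct because $\phi_j$ gives them to adjacent vertices of $R_{ij}$.

Finally, follow $\phi_m$ along $R_{1N}$. By (R1), its first vertex $v_1$ has colour $c_0$. By induction, $u_a^{1N}$ has colour $c_a$ for all $a<p$. But (R1) also gives $\phi_m(v_N)=c_{p-1}$, so the last edge of $R_{1N}$ is monochromatic, a contradiction.
\end{proof}

\begin{corollary}\label{cor:cycle}
Fix $k$ and $t\ge5$. Every sufficiently large $k$-vertex-critical $2P_2$-free graph contains an array with $t$ rows and a directed cycle.
\end{corollary}
\begin{proof}
Let $r=k-1$. By Lemma~\ref{lem:ramsey}, we may assume that there is a very long $r$-propagation path. Take many subpaths with $r+2$ vertices, leaving at least one vertex between successive ones. By Ramsey's theorem, $t$ of them have the same colours $c_0,\dots,c_{r+2}$ and form, in their order along the path, the rows of an array.

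Suppose that $a<r+2$, $b>1$, and $c_a=c_{b-1}$. By the definition of a propagation path, $E(a,b)$ fails, and the only possible edge between the edges $y_{b-1}^1y_b^1$ and $y_a^2y_{a+1}^2$ is $y_b^1y_a^2$. This edge must be present, so $a\to b$. Now choose $1\le i<j\le r+1$ with $c_i=c_j$. Then $i+1\to i+2\to\dots\to j\to i+1$.
\end{proof}

\section{$5$-vertex-critical $P_5$-free graphs}\label{sec:five}

We show that a long $4$-propagation path contains $Q_{17}$, and then that one copy of $Q_{17}$ determines the whole critical graph.

\begin{lemma}\label{lem:findQ}
For each $r\le4$ there is a constant $\ell_r$ such that every $r$-propagation path in a $(P_5,Q_{17})$-free graph has at most $\ell_r$ vertices.
\end{lemma}
\begin{proof}
We use induction on $r$, with $\ell_1=1$. Let $P$ be a very long $r$-propagation path, and let $m=21(\ell_{r-1}+1)$. As in the proof of Corollary~\ref{cor:cycle}, choose five subpaths with $m$ vertices that have the same colours $c_0,\dots,c_m$ and form the rows of an array. We may also require that whether $y_a^s\sim y_b^s$ does not depend on $s$. The definition of a propagation path gives:
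\begin{itemize}
\item[$(*)$] Columns $a$ and $b$ are separated if $c_a=c_b$ or $c_{a-1}=c_{b-1}$, and $E(a,b)$ fails if $c_a=c_{b-1}$.
\end{itemize}
In particular, if $a$ and $b$ are joined, then $\{c_{a-1},c_a\}$ and $\{c_{b-1},c_b\}$ are disjoint. By $(*)$ and Lemma~\ref{lem:array}(d), the sequence $1,\dots,m$ divides into blocks $B_1,\dots,B_n$.

The restrictions of rows $1$ and $2$ to one block are disjoint anticomplete subpaths of $P$. By Lemma~\ref{lem:complete}, some vertex of $P$ is complete to one of them, so its head is not a head on that subpath. Deleting the first vertex of the subpath leaves a propagation path with at most $r-1$ colours. Hence each block has at most $\ell_{r-1}+1$ columns, and $n\ge21$.

Let $D_h$ be the set of heads and tails in $B_h$. By Observation~\ref{obs:two}, $|D_h|=2$ for $1<h<n$. If such a block began with two columns $a,a+1$, then $c_{a+1}=c_{a-1}$. Columns $a-1$ and $a+1$ would be separated by $(*)$, although $a-1\to a+1$. So all these blocks are single columns. Keep nineteen consecutive ones and renumber them so that $0\to1\to\dots\to18$. Columns $a$ and $a+2$ are joined, so any four consecutive colours are distinct. Thus $c_a=c_b$ if and only if $a\equiv b$, where congruences are modulo $4$.

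We claim that $a\to b$ whenever $b\equiv a+1$. We use induction on $|a-b|$, the case $b=a+1$ being known. In the other cases, the inductive hypothesis gives
\[
b\to b+1\to b+2\to a\quad\text{if }b<a,\qquad\quad
b\to a+2\to a+3\to a\quad\text{if }b\ge a+5 .
\]
So $E(b,a)$ holds by Lemma~\ref{lem:array}(b), while $E(a,b)$ fails by $(*)$. This proves the claim. By Lemma~\ref{lem:array}(a), columns $a$ and $b$ are joined whenever $b\equiv a+2$.

Put $x_a=y_a^1$ and let $a<b$. If $b\equiv a$, or if $b\equiv a+1$ and $b>a+1$, then $x_a\nsim x_b$ because $P$ is a propagation path. If $b\equiv a+2$, then $x_a\sim x_b$ by Lemma~\ref{lem:array}(c). If $b\equiv a+3$ and $1\le a<b\le17$, then $x_a\sim x_b$, since otherwise $x_{a-1},x_a,y_b^2,x_{b+1},x_b$ is an induced $P_5$. Hence $x_1,\dots,x_{17}$ induce $Q_{17}$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:extend}
If a $5$-vertex-critical $P_5$-free graph $G$ contains an induced $Q_{17}$, then $G\cong G(q,4)$ for some $q$.
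\end{lemma}
\begin{proof}
Let $x_1,\dots,x_n$ induce $Q_n$, with $n\ge17$ as large as possible. Congruences are again modulo $4$. Any four consecutive vertices $x_i$ form a clique, so every $4$-colouring of a set of consecutive $x_i$ has period four. Also, $G$ is $K_5$-free by criticality.

In a $4$-colouring of $G-x_1$, all four colours appear on the neighbours of $x_1$. Let $y$ be a neighbour with the colour of $x_5$. Then $y\notin\{x_1,\dots,x_n\}$, and
\[
y\sim x_1,\qquad y\nsim x_j\ \text{ for all } j\equiv1 \text{ with } j>1 .
\]
We determine further adjacencies of $y$ in four steps. Each list of five vertices below would be an induced $P_5$ in the given order.

\medskip\noindent\textit{Step 1: $y\nsim x_2$ or $y\nsim x_4$.}
Suppose that $y$ is adjacent to both. Then $y\nsim x_3$, as $G$ is $K_5$-free. If $y\nsim x_8$ we obtain $y,x_4,x_3,x_9,x_8$, and if $y\sim x_8$ we obtain $x_8,y,x_4,x_3,x_{13}$.

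\medskip\noindent\textit{Step 2: $y\sim x_j$ for all $j\equiv2$, and $y\nsim x_4$.}
Suppose that $y\nsim x_j$, where $j\equiv2$ and $j\ge6$. Let $m\le n$ be largest with $m\equiv1$. Then $m\ge j-1$, so $x_m\sim x_j$. If $y\nsim x_2$ we obtain $y,x_1,x_2,x_m,x_j$, and if $y\nsim x_4$ we obtain $y,x_1,x_4,x_j,x_m$. So $y\sim x_j$ for all such $j$. Next $y\sim x_2$, since otherwise we obtain $x_{10},y,x_1,x_2,x_5$. Step 1 now gives $y\nsim x_4$.

\medskip\noindent\textit{Step 3: $y\sim x_j$ for all $j\equiv3$ with $j\ge15$.}
Otherwise we obtain $x_{10},y,x_6,x_5,x_j$.

\medskip\noindent\textit{Step 4: $y\sim x_j$ for $j\in\{3,7,11\}$.}
In a $4$-colouring of $G-y$, some neighbour $y'$ of $y$ has the colour of $x_4$. Thus $y'\nsim x_4$, $y'\nsim x_8$, and $y'\ne x_{17}$. Now take a $4$-colouring of $G-x_{17}$. Since $y$ is adjacent to $x_1$, $x_2$, and $x_{15}$, it has the colour of $x_4$. Hence $y\nsim x_8$, and $y'$ has the colour of $x_1$, $x_2$, or $x_3$.

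If $y'$ has the colour of $x_1$, we obtain $y',y,x_1,x_4,x_5$. If it has the colour of $x_2$, we obtain $y',x_9,x_2,x_4,x_{14}$ when $y'\sim x_9$, and $y',y,x_{14},x_8,x_9$ when $y'\nsim x_9$. So $y'$ has the colour of $x_3$ and is anticomplete to $\{x_3,x_7,x_{11},x_{15}\}$. If $y\nsim x_j$ for some $j\in\{3,7,11\}$, we obtain $y',y,x_{15},x_4,x_j$. This completes Step 4.

\medskip
If $y$ has no neighbour $x_j$ with $j\equiv0$, then $y,x_1,\dots,x_n$ induce $Q_{n+1}$, contrary to the choice of $n$. So let $q$ be least with $y\sim x_{4q}$. Then $y,x_1,\dots,x_{4q}$ induce $G(q,4)$. This graph has chromatic number five, so it is all of $G$.
\end{proof}

\begin{theorem}\label{thm:five}
All but finitely many $5$-vertex-critical $P_5$-free graphs are isomorphic to $G(q,4)$ for some $q$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:ramsey}, every sufficiently large such graph has a $4$-propagation path with more than $\ell_4$ vertices. It contains an induced $Q_{17}$ by Lemma~\ref{lem:findQ}, so Lemma~\ref{lem:extend} applies.
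\end{proof}

We can now solve Problem~\ref{prob:C5}, and Problem~\ref{prob:finite} for $k=5$.

\begin{corollary}\label{cor:dichotomy}
Let $\F$ be a finite family of graphs. Then $\numcrit{5}{P_5,\F}<\infty$ if and only if some $H\in\F$ is an induced subgraph of $Q_{5|V(H)|}$.
\end{corollary}
\begin{proof}
Such an $H$ is an induced subgraph of $G(q,4)$ for all large $q$, so Theorem~\ref{thm:five} gives finiteness. Conversely, if the set is finite, then by Lemma~\ref{lem:Gq} some $H\in\F$ is a proper induced subgraph of some $G(q,4)$, and hence an induced subgraph of $Q_{4q}$. If two successive subscripts used by $H$ differ by at least six, we can reduce this gap by four without changing any adjacency. So all gaps can be made at most five.
\end{proof}

\begin{corollary}\label{cor:certify}
There is a polynomial-time certifying algorithm for $4$-colouring $P_5$-free graphs. It returns a $4$-colouring, or a subgraph of bounded order that is not $4$-colourable, or a sequence $x_0,\dots,x_{4q}$ in which every four consecutive terms form a $K_4$ and $x_0\sim x_{4q}$.
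\end{corollary}
\begin{proof}
Such a sequence is a certificate, because a $4$-colouring would give $x_0$ and $x_{4q}$ the same colour. If one exists, it is found by a reachability search from each ordered $K_4$, where a state consists of the last four vertices and the length modulo $4$. Subgraphs of bounded order are checked directly. If neither kind of certificate exists, then the graph is $4$-colourable by Theorem~\ref{thm:five}, and the algorithm of~\cite{HKLSS} colours it.
\end{proof}

\section{Undecidability of finiteness for all $k$}\label{sec:allk}

We begin with two tools that are shared with the next section: a convenient undecidable problem, and a supply of critical graphs.

A \emph{rule} of \emph{width} $w\ge2$ is a sentence $\forall i_1\cdots\forall i_m\,\theta$, where $\theta$ is a Boolean combination of atoms
\[
\text{``$i$ is first''},\qquad\text{``$i$ is last''},\qquad i+a\preceq j+b
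\]
for variables $i,j$ and constants $a,b\in[w]$. Given $n\ge w$ and a binary relation $\preceq$ on $[n]$, the variables range over $\{0,\dots,n-w\}$, where $0$ is first and $n-w$ is last. We think of $i$ as the \emph{window} $i+1,\dots,i+w$. If the sentence is true, then $\preceq$ is a \emph{model} of \emph{length} $n$. We require every rule to include clauses saying that $\preceq$ is a total preorder. A model can therefore be given as a sequence of integers $d_1,\dots,d_n$, with $i\preceq j$ meaning $d_i\le d_j$.

\begin{lemma}\label{lem:rule}
From a deterministic Turing machine $M$ one can compute a rule that has a model if and only if $M$ accepts some word, and has models of infinitely many lengths if and only if $M$ accepts infinitely many words.
\end{lemma}
\begin{proof}
Compute a deterministic linear bounded automaton $M'$ that accepts exactly the accepting computation histories of $M$ (see~\cite{Si}). It accepts as many words as $M$. We may assume that it starts on the left end marker and accepts only on the right one.

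Write a computation of $M'$ as a word $\sigma_1\cdots\sigma_N$ by concatenating its configurations, including end markers. Attach the state to the scanned symbol, and prime the letters of the first configuration. A word is then an accepting computation exactly when the following hold.
\begin{enumerate}[label=(\roman*)]
\item The primed letters form a proper prefix, which is an initial configuration. The last letter, and no other, is a right end marker carrying the accepting state.
\item If there are $W$ primed letters, then each $\sigma_{i+W}$ is the letter that $M'$ produces from $\sigma_{i-1},\sigma_i,\sigma_{i+1}$, with $\sigma_0$ omitted.
\end{enumerate}
Condition (i) only restricts the first letter, the last letter, and pairs of consecutive letters.

Let the alphabet be $[g]$. Encode each $\sigma_i$ by a \emph{record} $(0,\alpha_i,\beta_i,\gamma_i^1,\dots,\gamma_i^g)$, in which all later entries are positive and $\sigma_i$ is the position of the unique largest $\gamma$. Take $w=3(g+3)$. A clause can refer to $d_1$ through a variable that is assumed to be first. So a rule can say that $d_1$ is the least value, that it recurs exactly at every $(g+3)$rd place, and that the sequence is a concatenation of records. Further clauses can then refer to any records together with their neighbouring records. We impose (i) and the following conditions, wherever the records mentioned exist:
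\begin{itemize}
\item $\alpha_i<\alpha_{i+1}$;
\item if $\sigma_{j-1}$ is primed and $\sigma_j$ is not, then $\beta_1=\alpha_j$;
\item if $\beta_i=\alpha_j$, then $\beta_{i+1}=\alpha_{j+1}$;
\item if $\beta_i=\alpha_j$, then $\sigma_j$ is the letter produced from $\sigma_{i-1},\sigma_i,\sigma_{i+1}$, with $\sigma_0$ omitted.
\end{itemize}
By induction, $\beta_i=\alpha_{i+W}$ for $i+W\le N$, so (ii) holds in every model. Conversely, an accepting computation gives a model with $\alpha_i=i$ and $\beta_i=i+W$. Thus the lengths of the models are $g+3$ times the lengths of the accepting computations.
\end{proof}

\begin{definition}
Let $p\ge5$ and $h\ge1$. A \emph{coil} of \emph{period} $p$ and \emph{height} $h$ is a graph with vertices $x_1,\dots,x_{ph}$ and a clique $\{z_c:c\in\Z_p\}$ such that, with congruences modulo $p$:
\begin{itemize}
\item each \emph{class} $X_c=\{x_i:i\equiv c\}$ is stable;
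\item if $j\equiv i+1$, then $x_i\sim x_j$ if and only if $j\le i+1$;
\item the non-neighbours of a vertex of $X_c$ in the clique are $z_{c-1}$ and $z_c$, except that $x_1$ and $x_{ph}$ are adjacent to $z_0$.
\end{itemize}
Edges between classes that are not cyclically consecutive are arbitrary.
\end{definition}

\begin{lemma}\label{lem:coil}
A coil of period $p$ is not $p$-colourable, but it becomes $p$-colourable when any $x_s$ is deleted. Hence it has a $(p+1)$-vertex-critical induced subgraph that contains every $x_s$.
\end{lemma}
\begin{proof}
In a $p$-colouring we may assume that $z_c$ has colour $c$. Then $x_1$ has colour $1$, and inductively $x_i$ has colour $i$ modulo $p$. This contradicts $x_{ph}\sim z_0$. If $x_s$ is deleted, give $x_i$ colour $i$ for $i<s$ and colour $i-1$ for $i>s$.
\end{proof}

\begin{lemma}\label{lem:coilfree}
Suppose that the classes of a coil are grouped into stable sets, called \emph{parts}. Let $T$ be the graph on the parts in which two parts are adjacent when they are not complete to each other. The coil is $2P_2$-free if
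\begin{enumerate}[label=(\roman*)]
\item $T$ has no cycle of length three or four,
\item any two parts induce a $2P_2$-free graph, and
\item for every $c$, each $x_i\notin X_c\cup X_{c+1}$ is complete to $X_c$ or to $X_{c+1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider an induced $C_4$ in the complement, where the parts are cliques. If it avoids every $z_c$, then by (ii) it meets three or four parts. These form a cycle in $T$, contrary to (i).

So it contains some $z_c$, whose two neighbours on the cycle must lie one in $X_c$ and one in $X_{c+1}$. In the coil, the fourth vertex $y$ is adjacent to $z_c$ and has non-neighbours in both $X_c$ and $X_{c+1}$. Thus $y$ is not in the clique, and $y\in X_c\cup X_{c+1}$ by (iii). It follows that $c=0$ and $y\in\{x_1,x_{ph}\}$. But $x_1$ is complete to $X_0$, and $x_{ph}$ is complete to $X_1$.
\end{proof}

In the next proof we write a model around a coil of large period, and read one back from the directed cycle supplied by Corollary~\ref{cor:cycle}.

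\begin{theorem}\label{thm:allk}
The set of finite families $\F$ with $2P_2\in\F$ such that $\numcrit{k}{\F}<\infty$ for all $k$ is not recursively enumerable. In particular, it is undecidable.
\end{theorem}
\begin{proof}
From a rule $\Phi$ of width $w$ we compute a family $\F$ that has this property if and only if $\Phi$ has no model. This suffices by Lemma~\ref{lem:rule}, since the machines that accept no word are not recursively enumerable.

\medskip\noindent\textit{The family.}
A \emph{track} in an array is a sequence of columns $a_1\to a_2\to\cdots$, possibly with repetitions, or the reverse of such a sequence. A \emph{cell} is a track $\Gamma=(\Gamma(0),\dots,\Gamma(19))$ in which $\Gamma(0),\Gamma(4)$ are separated and $\Gamma(10),\Gamma(15)$ are separated. For cells, define
\begin{align*}
\Gamma\le\Gamma'&\iff\Gamma(0)\text{ and }\Gamma'(4)\text{ are separated},\\
\Gamma\preceq\Gamma'&\iff\Gamma(10)\text{ and }\Gamma'(15)\text{ are separated}.
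\end{align*}
A \emph{run} is a sequence of cells whose concatenation is a track. It has a \emph{break} between consecutive cells $\Gamma,\Gamma'$ if $\Gamma'\le\Gamma$. A \emph{window} of the array is a run $\Gamma_0,\dots,\Gamma_{w+1}$ with no break within $\Gamma_1,\dots,\Gamma_w$. It is first if there is a break directly after $\Gamma_0$, and last if there is one directly after $\Gamma_w$. For windows $(\Gamma_s)$ and $(\Gamma'_s)$, we read the atom $i+a\preceq j+b$ as $\Gamma_a\preceq\Gamma'_b$. An array is \emph{good} if:
\begin{enumerate}[label=(G\arabic*)]
\item every track with $40$ terms, or its reverse, has $20$ consecutive terms that form a cell;
\item if the first half of a track with $40$ terms is a cell, then so is the second half;
\item $\le$ is a total preorder on the cells;
\item there are at least $w$ cells between any two breaks of a run;
\item $\Phi$ is true when its variables range over the windows of the array.
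\end{enumerate}
We can compute $m$ such that every array that is not good has at most $m$ columns that already form an array that is not good. Let $t$ be a large number, computed from $m$ as described below. The family $\F$ consists of $2P_2$ and all graphs of order at most $mt$ that contain an array with $t$ rows and at most $m$ columns that is not good.

\medskip\noindent\textit{Infinitely many critical graphs give a model.}
Suppose that $\critset{k}{\F}$ is infinite. By Corollary~\ref{cor:cycle}, some $\F$-free graph has an array with $t$ rows and a directed cycle, and this array is good. By (G1) and (G2), travelling repeatedly around the cycle in a suitable direction gives an infinite run. There are only finitely many cells, so by (G3) the run has infinitely many breaks. Let $\Gamma_1,\dots,\Gamma_n$ be the cells between two successive breaks. Then $n\ge w$ by (G4), and by (G5) the relation $\Gamma_i\preceq\Gamma_j$ on $[n]$ is a model.

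\medskip\noindent\textit{A model gives infinitely many critical graphs.}
Let $\preceq$ be a model of length $n$. We build a coil of period $20n$ and arbitrary height. Write $X(i,a)=X_{20(i-1)+a}$ for $i\in[n]$ and $0\le a<20$, and call $X(i,0),\dots,X(i,19)$ \emph{sector} $i$. For $a\in\{0,4,10,15\}$, make $Y_a=\bigcup_iX(i,a)$ stable. These are the \emph{large} parts, and every other class is a \emph{small} part by itself. Make $X(i,0)$ anticomplete to $X(j,4)$ when $i\le j$, and $X(i,10)$ anticomplete to $X(j,15)$ when $i\preceq j$. All remaining pairs of nonconsecutive classes are complete.

The graph $T$ of Lemma~\ref{lem:coilfree} consists of the edges $Y_0Y_4$ and $Y_{10}Y_{15}$, together with internally disjoint paths of length at least four between distinct large parts. This gives (i). Between any two parts the neighbourhoods are nested, which gives (ii). Of any two consecutive classes one is a small part, and classes at cyclic distance two are complete, which gives (iii). So the coil is $2P_2$-free.

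Consider an array in the coil with $t$ rows and at most $m$ columns. A stable set meets at most two parts and contains at most one $z_c$. We choose $t$ so that applying the pigeonhole principle to each column in turn leaves five rows in which every column is of one of three kinds: it repeats one $z_c$; it lies in one class; or it is \emph{spread}, meaning that its entries lie in distinct classes of one large part. This $t$ depends only on $m$, and deleting rows does not change $E$.

Suppose that $a\to b$. Each of these two columns has two entries with different neighbourhoods in the other, and four entries with a non-neighbour in the other. So neither repeats a $z_c$, and they lie in adjacent parts of $T$. If both parts are large, then adjacency between them depends only on the classes, so both columns are spread. Otherwise one column lies in a small part $X_c$. Four entries of the other lie in $X_{c-1}\cup X_{c+1}$, so that column is not spread and lies in one of these two classes.

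By Lemma~\ref{lem:array}(a), terms at distance two in a track are joined, and so lie in different parts. A track with a spread column would alternate between two large parts. Hence a track with at least three terms has no spread column, and it passes through consecutive classes in a fixed direction.

The only anticomplete classes at cyclic distance four are $X(i,0)$ and $X(i,4)$. If a cell $\Gamma$ ran backwards, then $\Gamma(10)$ would lie in a class $X(j,14)$ and be joined to $\Gamma(15)$. So the cells are exactly the tracks that pass forwards through one sector. For cells in sectors $i$ and $j$, the relations $\le$ and $\preceq$ agree with $i\le j$ and $i\preceq j$. A run therefore visits the sectors in cyclic order, with a break exactly between sectors $n$ and $1$. This gives (G1)--(G4). Each window of the array corresponds to a window of the model, and this correspondence preserves the truth values of all atoms. So (G5) holds too.

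Thus the coils of all heights are $\F$-free, and $\critset{20n+1}{\F}$ is infinite by Lemma~\ref{lem:coil}.
\end{proof}

\section{Undecidability of finiteness for fixed $k$}\label{sec:fixedk}

Fix $k\ge142$ and a rule $\Phi$ of width $w$. We now write a model along the height of a coil of period eight. The difficulty is to exclude unintended critical graphs. For this we add marker vertices, which reveal the class of every vertex in any graph of chromatic number $k$.

Call the elements of $\Z_8$ \emph{types}. Let $T$ be the cycle on $\Z_8$ with the chord $\{2,6\}$. It has girth five and $19$ non-edges. Take $k-9\ge19\cdot7$ \emph{marker pairs} and assign them to the non-edges, at least seven to each. A pair assigned to $\{A,B\}$ consists of two roles, an \emph{$A$-marker} and a \emph{$B$-marker}. The \emph{special roles} are the markers, $z_0,\dots,z_7$, \emph{start}, and \emph{end}.

A \emph{labelling} of a graph gives each vertex a type or a special role. The start also counts as having type $1$, and the end as having type $0$. A \emph{window} of a labelled graph is a path $u_1,\dots,u_{8w}$ in which $u_s$ has type $s$ modulo $8$, and $u_s\nsim u_{s+9}$ for $s\le 8w-9$. It is first if $u_1$ is the start, and last if $u_{8w}$ is the end. For windows $(u_s)$ and $(u'_s)$, we read the atom $i+a\preceq j+b$ as $u_{8a-6}\nsim u'_{8b-2}$. A labelling is \emph{valid} if:
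\begin{enumerate}[label=(V\arabic*)]
\item the graph is $2P_2$-free, no special role is used twice, and vertices of the same type are nonadjacent;
\item the markers and the vertices $z_c$ are pairwise adjacent, except that the two markers of a pair are nonadjacent;
\item among the markers and the $z_c$, the non-neighbours of a vertex of type $A$ are the $A$-markers, $z_{A-1}$, and $z_A$, except that the start and end are adjacent to $z_0$;
\item $\Phi$ is true when its variables range over the windows of the graph.
\end{enumerate}
Special roles may be unused. Validity passes to induced subgraphs, and we can compute $m\ge9$ such that a labelling is valid whenever it is valid on every set of at most $m$ vertices.

In the colourings below, the $k-1$ colours are the elements of $\Z_8$ and one colour for each marker pair. Unless stated otherwise, $z_c$ receives colour $c$ and each marker receives the colour of its pair.

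\begin{lemma}\label{lem:valid}
Infinitely many $k$-vertex-critical graphs have a valid labelling if and only if $\Phi$ has models of infinitely many lengths.
\end{lemma}
\begin{proof}
Call a path \emph{ascending} if the type increases by one at each step. We first observe that in a validly labelled graph, a full set of markers and vertices $z_c$, together with an ascending path from the start to the end, is not $(k-1)$-colourable. Indeed, the $z_c$ and any choice of one marker from each pair form a $K_{k-1}$. So in a $(k-1)$-colouring each pair is monochromatic, and we may name the colours as above. Every vertex with a type has a neighbour in each pair, so its colour is in $\Z_8$. The colours now propagate along the path to a contradiction, as in Lemma~\ref{lem:coil}.

Let $\preceq$ be a model of length $n$. Take the coil of period $8$ and height $n$ in which $x_{8i-6}\nsim x_{8j-2}$ exactly when $i\preceq j$, and all other pairs of nonconsecutive classes are complete. It is $2P_2$-free by Lemma~\ref{lem:coilfree}, with the classes as parts. Give $X_A$ type $A$, let $x_1$ be the start and $x_{8n}$ the end, and add all markers according to (V2) and (V3). In the complement, an induced $C_4$ through a marker would consist of a pair for some $\{A,B\}$, a vertex of $X_A$, and a vertex of $X_B$. This is impossible since $X_A$ is complete to $X_B$, so (V1) holds.

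Each step of an ascending path raises the subscript by at most one. In a window, $u_s\nsim u_{s+9}$ forces nine steps to raise it by at least nine. So the windows are exactly the paths $x_{8i+1},\dots,x_{8(i+w)}$, and (V4) holds. By the first paragraph and Lemma~\ref{lem:coil}, this graph has a $k$-vertex-critical induced subgraph with at least $8n$ vertices.

Conversely, let $G$ be $k$-vertex-critical and validly labelled. We show that all markers and all $z_c$ are present. Write the types as $1,\dots,8$. For a type $B$, let $\psi_B$ give the vertices of type $A$ colour $A$ if $A<B$, and colour $A-1$ if $A>B$. This properly colours everything except type $B$. In each of the following cases $G$ would be $(k-1)$-colourable.
\begin{itemize}
\item The $A$-marker of a pair for $\{A,B\}$ is missing. Extend $\psi_B$ by giving type $B$ the colour of this pair.
\item Some $z_c$ with $1\le c\le7$ is missing. Let $(A,B)=(c,c+2)$ if $c\le6$, and $(A,B)=(8,6)$ if $c=7$. Then $\psi_B$ uses colour $c$ only on type $A$. Recolour the $A$-marker of one pair for $\{A,B\}$ with $c$, and give type $B$ the colour of this pair.
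\item $z_0$ is missing. Give every vertex of type $A$ colour $A$.
\end{itemize}

Let $R$ be the set of vertices reached from the start by ascending paths, with $R=\emptyset$ if there is no start. Give a vertex of type $A$ colour $A$ if it is in $R$, and colour $A-1$ otherwise. This is a proper colouring unless $R$ contains the end. So there is a shortest ascending path $u_1,\dots,u_{8n}$ from the start to the end. By the first paragraph and criticality, $|V(G)|=2(k-9)+8+8n$. If $n\ge w$, then by minimality each subpath $u_{8i+1},\dots,u_{8(i+w)}$ is a window. By (V4), the relation $u_{8i-6}\nsim u_{8j-2}$ is then a model of length $n$. Hence $|V(G)|$ is bounded if the lengths of the models are.
\end{proof}

\begin{lemma}\label{lem:local}
One can compute $N$ with the following property. If $\chi(G)\ge k$ and every induced subgraph of $G$ of order at most $N$ has a valid labelling, then $G$ has a valid labelling.
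\end{lemma}
\begin{proof}
Let $\rho$ be the number of special roles. Put $N_\rho=m$ and $N_j=m(1+\rho N_{j+1})$ for $0\le j<\rho$, and let $N=N_0$. Note that $G$ is $2P_2$-free.

We first choose the special vertices. A \emph{seed} is a set $S$ of vertices, labelled with distinct special roles, such that this labelling extends to a valid labelling of $G[S\cup U]$ for every $U$ with $|U|\le N_{|S|}$. The empty set is a seed. Let $S$ be a largest seed and let $j=|S|$. Call a valid labelling of some $G[S\cup U]$ \emph{local} if it extends that of $S$ and uses no further special role.

We claim that every $U$ with $|U|\le m$ has a local labelling. This is clear if $j=\rho$. Otherwise, for each $u\in U\setminus S$ and each unused special role, giving $u$ that role does not produce a seed. Some set of at most $N_{j+1}$ vertices witnesses this. The union of $U$ and all these witnesses has size at most $N_j$, so the labelling of $S$ extends validly to it. This extension gives no vertex of $U\setminus S$ a special role, which proves the claim.

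It now suffices to show that each vertex outside $S$ has the same type in all local labellings that include it. These types then give a labelling of $G$ that is valid on every set of at most $m$ vertices.

Let $X$ consist of all vertices other than the markers and the $z_c$ in $S$. Call a type $A$ \emph{marked} if $S$ contains an $A$-marker, and let $X_A$ be the set of non-neighbours of this marker in $X$. Let $J$ be the set of unmarked types, and let $W$ consist of the vertices of $X$ that lie in no $X_A$. By (V3), local labellings give type $A$ to vertices of $X_A$, and types in $J$ to vertices of $W$. Hence $X_A$ is stable and anticomplete to every $A$-marker in $S$, and $\omega(G[W])\le|J|$. If $|J|\le1$, all types are determined. Since $T$ has no triangle, two cases remain.

\medskip\noindent\textit{Case 1: $J$ contains $e\ge1$ non-edges of $T$.}
At least $7e$ marker pairs have no member in $S$, so their colours are unused. Give each $X_A$ colour $A$, except that the end receives a colour of its own. By Lemma~\ref{lem:wagon}, $W$ and the end need at most $\binom{|J|+1}{2}+1$ colours. This is at most $7$ if $|J|\le3$. If $|J|\ge4$, then $e\ge\frac12\binom{|J|}{2}$, because any four types span at most three edges. So in both cases $7e$ colours suffice, and $G$ is $(k-1)$-colourable, a contradiction.

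\medskip\noindent\textit{Case 2: $J=\{A,A'\}$ is an edge of $T$.}
At least two colours $c$ lie in exactly one of $\{A-1,A\}$ and $\{A'-1,A'\}$. If $S$ contains $z_c$ for one of them, then adjacency to $z_c$ determines the type of each vertex of $W\setminus S$, and we are done. Otherwise these colours are unused. The graph $G[W]$ has no $C_3$ or $C_5$, by the local labellings, and no longer induced odd cycle, since it is $2P_2$-free. So two of these colours suffice for $W$. Every marked type $B$ forms a non-edge with $A$ or $A'$. The colour of a pair for that non-edge is used at most on a $B$-marker, so we may give it to $X_B$. Again $G$ is $(k-1)$-colourable, a contradiction.
\end{proof}

\begin{theorem}\label{thm:fixedk}
For each fixed $k\ge142$, the set of finite families $\F$ with $2P_2\in\F$ and $\numcrit{k}{\F}<\infty$ is $\Sigma^0_2$-complete. In particular, neither it nor its complement is recursively enumerable.
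\end{theorem}
\begin{proof}
Finiteness says that there exists $n$ such that no graph of order greater than $n$ is both $k$-vertex-critical and $\F$-free. This is a $\Sigma^0_2$ statement.

Given a Turing machine $M$, compute $\Phi$ by Lemma~\ref{lem:rule} and $N$ by Lemma~\ref{lem:local}. Let $\F$ consist of the graphs of order at most $N$ that have no valid labelling; these include $2P_2$. By Lemma~\ref{lem:local}, a $k$-vertex-critical graph is $\F$-free if and only if it has a valid labelling. By Lemma~\ref{lem:valid}, $\critset{k}{\F}$ is therefore finite if and only if $M$ accepts finitely many words. This property of $M$ is $\Sigma^0_2$-complete~\cite{So}.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

The answer to Problem~\ref{prob:finite} is always positive for $k\le4$. For $k=5$ it is governed by the single family $G(q,4)$, and for $k\ge142$ it is undecidable. In the last range, the order of the largest graph in a finite set $\critset{k}{P_5,\F}$ is not bounded by any computable function of $\F$. Otherwise we could enumerate the families with infinitely many critical graphs by searching for a graph that exceeds the bound. Our reductions use large families $\F$, and they do not rule out a classification when only one graph is forbidden in addition to $P_5$.

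The proof of Theorem~\ref{thm:five} gives a computable bound on the orders of the exceptional graphs. This bound comes from Ramsey's theorem and is far too large to produce their list. Lemma~\ref{lem:extend} reduces that task to the following finite problem, which may be within reach of exhaustive generation.

\begin{problem}
List the $5$-vertex-critical $(P_5,Q_{17})$-free graphs.
\end{problem}

We have made little effort to reduce the constant $142$, and our results leave the range $6\le k\le141$ open.

\begin{problem}
What is the least $k$ for which the finiteness of $\critset{k}{P_5,\F}$ is undecidable? In particular, can the large $6$-vertex-critical $P_5$-free graphs be described explicitly?
\end{problem}

\end{document}
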